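\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem,geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ve}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\begin{document}

\title{Affine stochastic Volterra equations: necessary and sufficient conditions for existence, and path-by-path uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}
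\maketitle

\begin{abstract}
We determine all inputs for which the affine stochastic Volterra equation $X=G_0+K*Z$, where $Z$ has characteristics $(bX,cX,\nu X)$, has a continuous non-decreasing solution. The kernel is any $L^1$-kernel, or any atomless signed measure, and the L\'evy measure $\nu$ is arbitrary. Up to a change of sign, a solution exists either because certain resolvents of $K$ and $G_0$ are nonnegative, or because the input belongs to an explicit lattice family. Writing $Z=L\circ X$ for a L\'evy process $L$, we show that whenever a solution exists, it is the only one, adapted or not, for almost every path of $L$. We also compute the Laplace transform and give an exact explosion criterion. In particular, rough and hyper-rough Heston models are strongly well posed in their time-changed form.
\\[2ex]
\noindent\textbf{Keywords:} Stochastic Volterra equations, time changes, path-by-path uniqueness, completely positive kernels, branching processes, rough volatility.\\[2ex]
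\noindent\textbf{MSC2020 Classification:} 60H20, 60G51, 45D05, 60J80
\end{abstract}

\section{Introduction}

We characterize the inputs for which the stochastic Volterra equation
\begin{equation}\label{eq:sve}
X_t=G_0(t)+\int_{[0,t]}Z_{t-s}\,K(ds),\qquad t\ge0,
\end{equation}
has a continuous non-decreasing solution $X$, and we show that this solution is a function of the driving noise. Here $Z$ is a semimartingale with $Z_0=0$ and characteristics
\begin{equation}\label{eq:char}
(bX,\ cX,\ \nu(d\zeta)X)
\end{equation}
for a L\'evy triplet $(b,c,\nu)$, and $K$ is a locally finite signed measure without atoms. The case $K(ds)=K(s)ds$ with $K\in L^1_{\rm loc}$ is the equation introduced by \citet{AJ21}. It contains Hawkes processes, the affine Volterra processes on $\R_+$ of \citet{AJLP}, and the hyper-rough limits of \citet{JR}. If $L$ is a L\'evy process with triplet $(b,c,\nu)$, the equation can also be read as a time-change equation,
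\begin{equation}\label{eq:tc}
X=G_0+K*(L\circ X).
\end{equation}
Two questions motivate this work.

$\bullet$ \textit{From sufficient to necessary conditions.} The difficulty in \eqref{eq:sve} is that $X$ must not decrease. \citet[Theorem 2.13]{AJ21} proves existence and uniqueness in law under three assumptions. The measure $\nu$ lives on $\R_+$ and has a finite second moment. The kernel and its shifts are nonnegative, non-increasing and $C^1$, with nonnegative non-increasing resolvents of the first kind. Finally, $G_0$ is a limit of integrals of admissible curves. For $\nu=0$, \citet{Xu}, \citet{PZ} and \citet{Zit} enlarge the class of kernels to potential measures of subordinators. For smooth kernels, \citet{AS} allow jumps of infinite variance. In the converse direction, \citet{Alf} characterizes the non-increasing kernels whose discrete convolutions preserve nonnegativity, and \citet{Zit} observes that the uniform law is not an admissible kernel. We know of no earlier result that decides, for a given input, whether a solution exists.

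$\bullet$ \textit{From weak to path-by-path solutions.} For singular atomless kernels, the constructions above yield weak solutions, as does the study of the time-changed form by \citet{AJAS}. There is a real obstruction. \citet{Neu} and \citet{Hub} have shown that pathwise uniqueness fails for the rough Heston variance $V=g_0+K*(\sqrt V\,d\widetilde W)$ with respect to the Brownian motion $\widetilde W$. On the other hand, \eqref{eq:tc} is known to be strongly well posed for the constant kernel, by \citet{CPU}; see also \citet{Kur} and \citet{McC}. \citet{Zit} obtains a result of this type for kernels with an atom at the origin, where the noise is inverse Gaussian and the solution is a pure jump process.

We answer both questions with no assumption on the sign, monotonicity or regularity of $K$, and no assumption on the support or moments of $\nu$. A solution exists if and only if one of three explicit conditions holds, and it is then unique for almost every path of $L$. For example, let $L$ have unbounded variation. Then, up to replacing $(K,L)$ by $(-K,-L)$, a solution exists if and only if $L$ has no negative jumps, $K$ has a non-increasing resolvent of the first kind, and $G_0=K*M$ with $M$ nonnegative and non-decreasing.

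The proofs do not use tightness or duality. For sufficiency we move a large linear drift from the kernel to the noise, a standard device for the completely positive kernels of \citet{CN}. The noise is then uniformly close to its running maximum, so the equation is almost order preserving. This squeezes every solution between stopping times of $L$ with nearly the same mean. Combining comparison with stopping times is classical for time-change equations, see \citet{Kur} and \citet{CPU}. For necessity we force $L$ to make a large move over a short range of its own time. Either $X$ can absorb every such move, which gives the sign of the kernel, or $X$ stops, which turns out to be very rigid.

\medskip\noindent
\textbf{Notations} For a measure $\mu$ and a function $f$ on $\R_+$, we write $(\mu*f)(t)=\int_{[0,t]}f(t-s)\mu(ds)$ and $\bar\mu(t)=\mu([0,t])$, with $\bar\mu=0$ on $(-\infty,0)$. Two functions are convolved with respect to the Lebesgue measure $dt$. We set $\N_0=\{0,1,2,\dots\}$ and $\id(y)=y$. The usual augmentation of the filtration of $L$ is $(\mathcal G_y)_{y\ge0}$.

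\medskip\noindent
\textbf{Outline} Section~\ref{S:main} contains the statements and Section~\ref{S:apriori} some elementary estimates. Sections~\ref{S:suff} and~\ref{S:nec} prove that our conditions are sufficient and necessary. Section~\ref{S:weak} deals with weak solutions and the Laplace transform, and Section~\ref{S:heston} with Heston models. Appendix~\ref{A:kernels} identifies the admissible kernels.

\section{Main results}\label{S:main}

Throughout, $G_0:\R_+\to\R$ is continuous with $G_0(0)=0$, and $K$ is an atomless locally finite signed measure on $\R_+$. The triplet $(b,c,\nu)$ refers to a fixed truncation function, and $\nu$ is any L\'evy measure on $\R\setminus\{0\}$. We assume that
\begin{equation}\label{eq:nondeg}
G_0\not\equiv0,\qquad K\ne0,\qquad L\text{ is not deterministic}.
\end{equation}
If $G_0\equiv0$, then $X\equiv0$ is a solution. In the other two excluded cases the equation is linear and deterministic.

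A \emph{weak solution} is a pair $(X,Z)$ on a filtered probability space satisfying \eqref{eq:sve}, where $X$ is real-valued, adapted, continuous and non-decreasing, and $Z$ is a semimartingale with $Z_0=0$ and characteristics \eqref{eq:char}.

For a c\`adl\`ag path $\ell$, an \emph{$\ell$-solution on $[0,T]$} is a continuous non-decreasing $x:[0,T]\to\R_+$ with $x=G_0+K*(\ell\circ x)$. A \emph{complete $\ell$-solution} is a continuous non-decreasing $x:\R_+\to[0,\infty]$ with $x_0=0$ that is an $\ell$-solution on $[0,T]$ whenever $x_T<\infty$. It is \emph{global} if it is finite at all times.

\subsection{Existence and uniqueness}

For $\lambda\in\R$, define
\begin{equation}\label{eq:res}
K_\lambda=\sum_{j\ge0}(-\lambda)^jK^{*(j+1)},\qquad G_\lambda=G_0-\lambda K_\lambda*G_0 .
\end{equation}
If $L$ has bounded variation, let $-\lambda_*$ be its drift, so that $L+\lambda_*\id$ is the sum of its jumps, and set $\Lambda=\{\lambda_*\}$. If $L$ has unbounded variation, set $\lambda_*=\infty$ and $\Lambda=\R$. Let $\Sigma=\operatorname{supp}\nu\setminus\{0\}$, which may be empty. We consider three conditions.
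\begin{itemize}
\item[(P)] $\Sigma\subset(0,\infty)$ and, for every $\lambda\in\Lambda$, $K_\lambda\ge0$ and $G_\lambda$ is non-decreasing.
\item[(N)] $\Sigma\subset(-\infty,0)$ and, for every $\lambda\in\Lambda$, $K_\lambda\le0$ and $G_\lambda$ is non-decreasing.
\item[(D)] $c=0$, $\nu$ is finite, and for $\lambda=\lambda_*$ there are $\kappa>0$ and non-decreasing right-continuous functions $B,A_z:\R_+\to\N_0$ such that
\begin{equation}\label{eq:lattice}
dG_\lambda=\kappa B(t)\,dt,\qquad zK_\lambda(dt)=\kappa\,(A_z(t)-1)\,dt\quad\text{for all }z\in\Sigma .
\end{equation}
\end{itemize}
Replacing $(K,L)$ by $(-K,-L)$ preserves \eqref{eq:tc} and exchanges (P) and (N).

\begin{theorem}\label{T:main}
Almost every path of $L$ admits a complete solution if and only if {\rm(P)}, {\rm(N)} or {\rm(D)} holds. In that case there is a process $\mathbf X$ with the following properties.
\begin{enumerate}
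\item Each $\mathbf X_t$ is a $(\mathcal G_y)$-stopping time, and almost surely $\mathbf X$ is a complete $L$-solution.
\item Outside a single null set of paths, for every $T$, every $L$-solution on $[0,T]$ equals $\mathbf X$ on $[0,T]$.
\item If $\int_{|\zeta|>1}|\zeta|\,\nu(d\zeta)<\infty$, then $\mathbf X$ is almost surely global.
\end{enumerate}
\end{theorem}
\begin{proof}
See Sections~\ref{S:suff} and~\ref{S:nec}.
\end{proof}

\begin{theorem}\label{T:weak}
Equation \eqref{eq:sve} has a weak solution if and only if {\rm(P)}, {\rm(N)} or {\rm(D)} holds and $\mathbf X$ is almost surely global. Every weak solution has the law of $(\mathbf X,L\circ\mathbf X)$. In particular, weak uniqueness holds for every input satisfying \eqref{eq:nondeg}.
\end{theorem}
\begin{proof}
See Section~\ref{S:weak}.
\end{proof}

\begin{example}
Under (D), $\mathbf X'/\kappa$ is the size of a population. Immigrants arrive at the jumps of $B$. An individual dies with mark $z$ at rate $\kappa\nu(dz)$, and $A_z(u)$ children have been born to it $u$ time units after its death. This allows kernels that (P) and (N) exclude. For instance, if $L$ is a Poisson process, $G_0(t)=t$ and $K=-\mathbf 1_{[0,1)}dt$, then $Z$ is a counter with dead time one.
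\end{example}

\begin{remark}
In the setting of \citet{AJ21}, where $K\ge0$ and $\Sigma\subset(0,\infty)$, condition (P) alone is necessary and sufficient. Indeed, (N) would force $K=0$. Under (D), $A_z(0)=0$ would make $K_{\lambda_*}$, and hence $K$, negative near the origin. So $A_z\ge1$, and (P) holds.
\end{remark}

\subsection{Admissible kernels and input curves}

We say that $K$ has a \emph{non-increasing resolvent of the first kind} if $K*\rho=dt$ for a measure
\begin{equation}\label{eq:rho}
\rho=\gamma\delta_0+\varrho(t)\,dt,\qquad \gamma\ge0,\quad \varrho\in L^1_{\rm loc}(\R_+)\text{ non-increasing on }(0,\infty).
\end{equation}
The function $\varrho$ may be negative. The next result makes (P) explicit when $\Lambda=\R$. It is a variant of the characterization of completely positive kernels by \citet{CN}.

\begin{theorem}\label{T:kernels}
We have $K_\lambda\ge0$ for all $\lambda\in\R$ if and only if $K$ has a non-increasing resolvent of the first kind. In that case, $G_\lambda$ is non-decreasing for all $\lambda\in\R$ if and only if $G_0=K*M$ for a non-decreasing function $M:\R_+\to\R_+$.
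\end{theorem}
\begin{proof}
See Appendix~\ref{A:kernels}.
\end{proof}

\begin{example}\label{E:non}
Let $L$ have unbounded variation. If $K$ has a density that tends to zero at the origin, then so does $K*\rho$ for every $\rho$. Hence there is no solution, whatever the curve $G_0\not\equiv0$. The same holds for $K=\mathbf 1_{[0,1)}dt$, whose resolvent of the first kind is $\sum_{j\ge0}\delta_j$.
\end{example}

\subsection{Laplace transform and explosion}

Under (P), set $\Psi(u)=\log\E[e^{-uL_1}]$ for $u\ge0$, and consider the Riccati--Volterra equation
\begin{equation}\label{eq:ric}
\psi=K*F,\qquad F=f-\Psi(\psi).
\end{equation}
The curve $G_0=G_\lambda+\lambda K*G_\lambda$, $\lambda\in\Lambda$, has locally bounded variation.

\begin{theorem}\label{T:laplace}
Assume {\rm(P)}.
\begin{enumerate}
\item If $\E|L_1|<\infty$ and $f:\R_+\to\R_+$ is continuous, then \eqref{eq:ric} has a unique continuous solution $\psi\ge0$, and for all $T$,
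\begin{equation}\label{eq:laplace}
\E\Big[\exp\Big(-\int_0^Tf(T-s)\,d\mathbf X_s\Big)\Big]=\exp\Big(-\int_0^TF(T-s)\,dG_0(s)\Big).
\end{equation}
\item In general, $\mathbf X$ is almost surely global if and only if $\psi\equiv0$ is the only continuous nonnegative solution of \eqref{eq:ric} with $f\equiv0$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Section~\ref{S:weak}.
\end{proof}

\begin{remark}
Case (N) is symmetric. If only (D) holds and $\E|L_1|=\infty$, then $\Sigma$ contains points of both signs, by Lemma~\ref{L:lattice}. So $K_{\lambda_*}$ has a constant density, and $\mathbf X'/\kappa$ is a Markov branching process with deterministic immigration, whose explosion criterion is classical \citep[Chapter V]{Har}. We do not treat kernels with atoms or systems of equations; for these, when $\nu=0$, see \citet{Xu} and \citet{Zit}.
\end{remark}

\section{A-priori estimates}\label{S:apriori}

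Since $K$ has no atoms, $\int_{[0,T]}e^{-\alpha t}|K|(dt)\to0$ as $\alpha\to\infty$. So the series in \eqref{eq:res} converges in total variation on $[0,T]$, locally uniformly in $\lambda$, and
\[
(\delta_0+\lambda K)*(\delta_0-\lambda K_\lambda)=\delta_0,\qquad (\delta_0+\lambda K)*K_\lambda=K .
\]
Thus $K_\lambda$ is atomless, nonzero and continuous in $\lambda$, and $G_\lambda\not\equiv0$.

The same remark gives Gronwall's lemma. Let $\mu\ge0$ be atomless and $a\ge0$. A bounded function with $m\le a+\mu*m$ on $[0,T]$ is at most $a\sum_{i\ge0}\mu^{*i}([0,T])$. The same bound holds for a sequence with $m^0=0$ and $m^{j+1}\le a+\mu*m^j$.

Finally, by dominated convergence, $K*z$ is continuous whenever $z$ is locally bounded with countably many discontinuities. This covers $z=\ell\circ x$ with $\ell$ c\`adl\`ag and $x$ monotone.

\begin{lemma}\label{L:res}
Let $\lambda,\lambda'\in\R$, and let $x,z,e$ be locally bounded Borel functions.
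\begin{enumerate}
\item $x=e+G_0+K*z$ if and only if $x=e-\lambda K_\lambda*e+G_\lambda+K_\lambda*(z+\lambda x)$.
\item The transformation \eqref{eq:res} with parameter $\lambda'$ maps $(G_\lambda,K_\lambda)$ to $(G_{\lambda+\lambda'},K_{\lambda+\lambda'})$.
\item If $K_\lambda\ge0$ and $\lambda'<\lambda$, then $K_{\lambda'}\ge0$. If moreover $G_\lambda$ is non-decreasing, so is $G_{\lambda'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), add $\lambda K*x$ to both sides and convolve with $\delta_0-\lambda K_\lambda$. Part (ii) follows from $(\delta_0+\lambda K)*(\delta_0+\lambda'K_\lambda)=\delta_0+(\lambda+\lambda')K$. By (ii), $K_{\lambda'}=\sum_{j\ge0}(\lambda-\lambda')^jK_\lambda^{*(j+1)}$ and $G_{\lambda'}=G_\lambda+(\lambda-\lambda')K_{\lambda'}*G_\lambda$. This gives (iii).
\end{proof}

If $\beta=\E L_1$ is finite, we may therefore replace $(G_0,K,L)$ by $(G_{-\beta},K_{-\beta},L-\beta\,\id)$ without changing the solutions or condition (P). We call this \emph{centering}. Under (P), after centering, we have $\lambda_*>0$, $K\ge0$ and $G_0$ non-decreasing.

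\begin{lemma}\label{L:wald}
Assume $\E L_1=0$. There is a constant $C$ such that, for every integrable stopping time $\tau$,
\[
\E\sup_{y\le\tau}|L_y|\le C(1+\E\tau),\qquad \E L_\tau=0 .
\]
\end{lemma}
\begin{proof}
The constant $C=\E\sup_{y\le1}|L_y|$ is finite by \citet[Theorem 25.18]{Sato}. Bound the supremum by $\sum_{i\ge0}\mathbf 1_{\{\tau>i\}}\sup_{y\le1}|L_{i+y}-L_i|$ and use independence. The second claim follows by optional stopping and dominated convergence.
\end{proof}

\section{Existence and path-by-path uniqueness}\label{S:suff}

In this section we prove that each of (P), (N) and (D) implies (i)--(iii) of Theorem~\ref{T:main}. By symmetry we may ignore (N). The assumption $G_0\not\equiv0$ is not used here.

Part (iii) follows from (i). Indeed, if $\E|L_1|<\infty$, the law of large numbers gives $|L_y|\le C(\omega)(1+y)$. Gronwall's lemma then bounds any complete solution on bounded intervals.

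\subsection{Condition (P) with finite mean}

\begin{proposition}\label{P:finite}
Assume {\rm(P)} and $\beta=\E L_1<\infty$. Then {\rm(i)} and {\rm(ii)} of Theorem~\ref{T:main} hold, and $\E\mathbf X_t=G_{-\beta}(t)$.
\end{proposition}

\begin{proof}
We center, so that $\beta=0$. It suffices to work on a fixed interval $[0,T]$, since uniqueness makes the solutions for different integers $T$ consistent. Let $\lambda_n=\lambda_*$ if $\lambda_*<\infty$, and $\lambda_n=n$ otherwise. Define
\[
H_n(y)=\sup_{v\le y}\,(L_v+\lambda_nv),\qquad \ell_n=H_n-\lambda_n\id,\qquad D_n(a)=\sup_{y\le a}\,(\ell_n(y)-L_y),
\]
with $H_n(0-)=0$. The process $H_n$ is adapted, nonnegative, non-decreasing and right-continuous, and $L\le\ell_{n+1}\le\ell_n$. Moreover,
\begin{equation}\label{eq:D}
D_n(a)\to0\quad\text{for every }a.
\end{equation}
If $\lambda_*<\infty$, this holds because $L+\lambda_*\id$ is non-decreasing, so that $D_n=0$. Otherwise, a failure of \eqref{eq:D} gives $\eta>0$ and, along a subsequence, points $v_n<y_n\le a$ with $L_{v_n}-L_{y_n}\ge\eta+n(y_n-v_n)$. Then $y_n-v_n\to0$, and $L$ has a negative jump at a limit point, contrary to (P).

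Choose $\ve_n>0$ recursively so that the functions $e_n=\ve_n(1+\lambda_n\bar K)$ satisfy $e_{n+1}\le\ve_n/2$ on $[0,T]$. Then $e_n\to0$ uniformly on $[0,T]$.

\textit{Step 1. Upper approximations.} Fix $n$, and set $y^0=0$ and
\[
y^{j+1}=\ve_n+G_{\lambda_n}+K_{\lambda_n}*H_n(y^j-).
\]
By (P) and induction, $y^j$ is continuous and non-decreasing in $t$, and $y^{j+1}\ge y^j$. If the $y^j_s$ are stopping times, then $y^{j+1}_t$ is $\mathcal G_{y^j_t}$-measurable and at least $y^j_t$. Hence it is a stopping time too. Lemma~\ref{L:wald} gives
\[
\E y^{j+1}\le\ve_n+G_{\lambda_n}+K_{\lambda_n}*\big(C+(C+\lambda_n)\E y^j\big),
\]
so $\sup_j\E y^j_T<\infty$ by Gronwall's lemma. The increasing limit $Y^n=\lim_jy^j$ is thus a non-decreasing family of integrable stopping times. By monotone convergence,
\begin{equation}\label{eq:Yn}
Y^n=\ve_n+G_{\lambda_n}+K_{\lambda_n}*H_n(Y^n-).
\end{equation}
In particular $Y^n$ is continuous. By Lemma~\ref{L:res}(i), \eqref{eq:Yn} is equivalent to
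\begin{equation}\label{eq:Yn2}
Y^n=e_n+G_0+K*\ell_n(Y^n-).
\end{equation}

\textit{Step 2. Comparison.} Let $T'\le T$, let $x:[0,T']\to\R_+$ be continuous, and let $h$ be bounded and Borel. We claim that
\begin{equation}\label{eq:comp}
x\le\tfrac12\ve_n+G_{\lambda_n}+K_{\lambda_n}*h\ \text{ and }\ h\le H_n(x)\qquad\Longrightarrow\qquad x<Y^n\text{ on }[0,T'].
\end{equation}
Otherwise, let $t$ be the first time with $x_t\ge Y^n_t$. For $s<t$ we have $h(s)\le H_n(x_s)\le H_n(Y^n_s-)$. Since $K_{\lambda_n}$ is nonnegative and atomless, \eqref{eq:Yn} gives $x_t\le Y^n_t-\ve_n/2$, a contradiction.

By Lemma~\ref{L:res}(i), \eqref{eq:comp} applies to every $L$-solution $x$, with $h=L(x)+\lambda_nx$. It also applies to $x=Y^{n+1}$, with $h=\ell_{n+1}(x-)+\lambda_nx$. To see this, rewrite \eqref{eq:Yn2} for $Y^{n+1}$ with the parameter $\lambda_n$, and note that $e_{n+1}-\lambda_nK_{\lambda_n}*e_{n+1}\le\ve_n/2$. Hence $Y^{n+1}<Y^n$.

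\textit{Step 3. The largest solution.} Set $\mathbf X=\inf_nY^n$. This is a non-decreasing family of integrable stopping times, and it dominates every $L$-solution. The sequence $Y^n_s$ decreases strictly to $\mathbf X_s$, so $L(Y^n_s-)\to L(\mathbf X_s)$ by right-continuity. Also $|\ell_n(Y^n_s-)-L(Y^n_s-)|\le D_n(Y^1_T)\to0$. Dominated convergence in \eqref{eq:Yn2} yields $\mathbf X=G_0+K*L(\mathbf X)$. So $\mathbf X$ is continuous and is an $L$-solution. Lemma~\ref{L:wald} and Fubini's theorem give
\begin{equation}\label{eq:mean}
\E\mathbf X_t=G_0(t).
\end{equation}

\textit{Step 4. Lower approximations.} Fix $\eta>0$ and $n$. Set $w^0=0$ and
\[
w^{j+1}_t=\sup_{s\le t}\big[G_{\lambda_n}+K_{\lambda_n}*(H_n(w^j)-\eta)\big](s).
\]
The bracket vanishes at $s=0$, so $w^1\ge0$. As in Step 1, the $w^j$ increase with $j$ and are continuous non-decreasing families of stopping times. If $w^j<Y^n$, then $H_n(w^j)\le H_n(Y^n-)$, so $w^{j+1}\le Y^n-\ve_n$. Hence $U^n=\lim_jw^j$ satisfies $U^n\le Y^1_T$.

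Since $H_n\ge L+\lambda_n\id$, Lemma~\ref{L:wald} gives $\E H_n(w^j_s)\ge\lambda_n\E w^j_s$. Letting $j\to\infty$, we see that the bounded function $m=\E U^n$ satisfies
\[
m-\lambda_nK_{\lambda_n}*m\ge G_{\lambda_n}-\eta\bar K_{\lambda_n}.
\]
Convolving with the nonnegative measure $\delta_0+\lambda_nK$ gives $m\ge G_0-\eta\bar K$, a bound that does not depend on $n$. The sequence $U^n_t$ is dominated by the integrable variable $Y^1_T$. So Fatou's lemma shows that $U^{(\eta)}_t=\limsup_nU^n_t$ satisfies
\begin{equation}\label{eq:lower}
\E U^{(\eta)}_t\ge G_0(t)-\eta\bar K(t).
\end{equation}

\textit{Step 5. Uniqueness.} Fix a path of $L$, and let $x$ be any $L$-solution on $[0,T']$, $T'\le T$. By Step 2, $x\le Y^1_T$. Let $n$ be so large that $D_n(Y^1_T)\le\eta$. If $w^j\le x$ on $[0,T']$, then
\[
H_n(w^j)-\eta\le H_n(x)-\eta\le L(x)+\lambda_nx ,
\]
and therefore $w^{j+1}_t\le\sup_{s\le t}x_s=x_t$. By induction, $U^n\le x$. Consequently
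\[
\underline X_t:=\sup_{\eta\in\Q,\ \eta>0}U^{(\eta)}_t\le x_t\le\mathbf X_t,\qquad t\le T'.
\]
This holds in particular for $x=\mathbf X$. By \eqref{eq:mean} and \eqref{eq:lower}, $\E\underline X_t\ge\E\mathbf X_t$. So, almost surely, $\underline X_t=\mathbf X_t$ for all rational $t\le T$. This event does not depend on $x$ or $T'$, and on it $x=\mathbf X$ by continuity.
\end{proof}

\subsection{Condition (P) in general}\label{S:trunc}

Assume $\E|L_1|=\infty$. For large integers $r$, let $L^{(r)}$ be $L$ with its jumps larger than $r$ removed, and let $\sigma_r$ be the position of the first such jump. Then $\sigma_r\uparrow\infty$ and $L=L^{(r)}$ on $[0,\sigma_r)$. The set $\Lambda$ is unchanged, so Proposition~\ref{P:finite} provides the solution $X^{(r)}$ driven by $L^{(r)}$. Let $T_r$ be the first time at which $X^{(r)}$ reaches $\sigma_r$.

Since $K$ is atomless, a function solves the equation for $L$ up to its first hitting time of $\sigma_r$ if and only if it does so for $L^{(r)}$. By uniqueness, the $T_r$ are non-decreasing, and $X^{(r')}=X^{(r)}$ on $[0,T_r]$ for $r'>r$. Hence
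\[
\mathbf X_t=\sup_r\,(X^{(r)}_t\wedge\sigma_r)
\]
is a complete $L$-solution made of stopping times. An $L$-solution on $[0,T]$ stays below $\sigma_r$ for large $r$, so it equals $X^{(r)}$, and hence $\mathbf X$, on $[0,T]$. We also note that $X^{(r)}_t\to\mathbf X_t$ in $[0,\infty]$ for every $t$.

\subsection{Condition (D)}

Let $\lambda=\lambda_*$. The compound Poisson process $L+\lambda\,\id$ has jumps $z_i\in\Sigma$ at positions $0<a_1<a_2<\dots$, with $a_i\to\infty$. Set $F_0=G_\lambda$, $t_0=0$ and
\[
t_i=\inf\{t:F_{i-1}(t)\ge a_i\},\qquad F_i=F_{i-1}+z_i\bar K_\lambda(\cdot-t_i),
\]
with $F_i=F_{i-1}$ if $t_i=\infty$.

We claim that $F_i$ is non-decreasing, and that it is convex on $[t_i,\infty)$ with right derivative in $\kappa\N_0$. Assume this for $F_{i-1}$, and let $t_i<\infty$. Then $t_i>t_{i-1}$, and the slope of $F_{i-1}$ on $[t_i,\infty)$ is at least $\kappa$. By \eqref{eq:lattice}, we add to this slope a non-decreasing $\kappa\Z$-valued function that is at least $-\kappa$. The claim follows.

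Let $\mathbf X=F_i$ on $[t_i,t_{i+1})$, and $\mathbf X=\infty$ on $[\lim_it_i,\infty)$. By Lemma~\ref{L:res}(i), this is a complete solution. A solution that agrees with $\mathbf X$ on $[0,t_i]$ equals $F_i$ until it reaches $a_{i+1}$, which proves uniqueness. Finally, with $N=\#\{i:a_i<y\}$, we have $\{\mathbf X_t<y\}=\{F_N(t)<y\}\in\mathcal G_y$. So $\mathbf X_t$ is a stopping time.

\section{Necessity}\label{S:nec}

In this section we show that (P), (N) or (D) follows from the next hypothesis. This completes the proof of Theorem~\ref{T:main}.
\begin{itemize}
\item[(H)] For each $T$, some probability space carries a copy of $L$ whose path almost surely admits a solution on $[0,T]$ or a complete solution.
\end{itemize}
We use the small deviation property of \citet{Sim}; see also \citet[Proposition 1.1]{AD}. \emph{If a L\'evy process $Y$ has unbounded variation, or has bounded variation and zero drift, then $\P(\sup_{y\le a}|Y_y|\le\ve)>0$ for all $a,\ve>0$.}

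Assume (H), fix $\lambda\in\Lambda$, and write $G=G_\lambda$, $k=K_\lambda$ and $\tilde L=L+\lambda\,\id$. The equation reads $x=G+k*\tilde L(x)$. A \emph{step} is a nonzero real number labelled either as a \emph{jump} or as a \emph{ramp}. Jumps must belong to $\Sigma$. Ramps are arbitrary, but are allowed only if $L$ has unbounded variation.

\begin{lemma}\label{L:steps}
Let $n\ge0$, let $z_1,\dots,z_n$ be steps, and let $0<a_1\le\dots\le a_n$. There are non-decreasing functions $\theta_i:\R_+\to[0,1]$ such that $x=G+k*\sum_iz_i\theta_i$ is non-decreasing and, for all $t$ and $i$:
\begin{enumerate}[label=(\alph*)]
\item $\theta_i(t)=0$ if $x_t<a_i$, and $\theta_i(t)=1$ if $x_t>a_i$;
\item $\theta_{i+1}(t)>0$ implies $\theta_i(t)=1$;
\item $\theta_i(t)\in\{0,1\}$ if $z_i$ is a jump.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\ve\in(0,1)$ and let $T=1/\ve$. The intervals $I_i=(a_i+(i-1)\ve,\,a_i+i\ve)$ are disjoint and ordered. Choose $a$ to the right of all of them and larger than $\sup_{[0,T]}|G|+(1+\sum_i|z_i|)\,|k|([0,T])$. We claim that, with positive probability,
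\begin{equation}\label{eq:tube}
\Big|\tilde L-\sum_iz_i\phi_i\Big|\le\ve\quad\text{on }[0,a].
\end{equation}
Here $\phi_i$ is $0$ to the left of $I_i$ and $1$ to its right. It is affine on $I_i$ for a ramp, and has a single unit jump at some point of $I_i$ for a jump.

To prove the claim, let $J$ be the sum of those jumps of $\tilde L$ whose size is within $\ve'$ of a step labelled as a jump. Here $\ve'$ is less than $\ve/(2n+2)$ and every $|z_i|/2$. Then $J$ is a compound Poisson process, independent of $\tilde L-J$. With positive probability, $J$ jumps on $[0,a]$ exactly once in each $I_i$ that corresponds to a jump, by an amount within $\ve'$ of $z_i$, and nowhere else. Also with positive probability, $\tilde L-J$ stays within $\ve/2$ of the piecewise affine function $\sum_{\rm ramps}z_i\phi_i$. This follows from the small deviation property, applied on each affine piece to the increments of $\tilde L-J$ minus a linear function. The claim is proved.

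By (H), some path satisfying \eqref{eq:tube} admits a solution $x^\ve$. By the choice of $a$, this solution cannot reach $a$ during $[0,T]$. Hence
\[
\Big|x^\ve_t-G(t)-\Big(k*\sum_iz_i\phi_i(x^\ve)\Big)(t)\Big|\le\ve|k|([0,t]),\qquad t\le1/\ve .
\]
By Helly's selection theorem, along a sequence $\ve\to0$ the monotone functions $\phi_i(x^\ve)$ converge pointwise to limits $\theta_i$. Then $x^\ve\to x$ pointwise, so $x$ is non-decreasing. Properties (a)--(c) follow from the form of the $\phi_i$.
\end{proof}

The case $n=0$ shows that $G$ is non-decreasing. Call $t>0$ a \emph{regular point} of a continuous non-decreasing function $F$ if $F(s)<F(t)<F(u)$ whenever $s<t<u$. Such a function takes all but countably many of its values only once. So every interval on which $F$ is not constant contains uncountably many regular points. We write $F^t(u)=F(t+u)-F(t)$.

\begin{lemma}\label{L:block}
Let $F=G$ and $r=0$, or let $F=G+z_0\bar k(\cdot-r)$, where $z_0\in\Sigma$ and $r$ is a regular point of $G$. Then $F$ is non-decreasing.

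Let $t>r$ be a regular point of $F$, let $z$ be a step, and let $n\ge1$. If $F^t+nz\bar k$ fails to be non-decreasing, then there are $\ve>0$ and a non-decreasing $\theta:[0,\ve]\to[0,n)$, integer-valued if $z$ is a jump, such that
\[
z\,k*\theta=-F^t\quad\text{on }[0,\ve].
\]
\end{lemma}

\begin{proof}
We begin with an observation about Lemma~\ref{L:steps}. Suppose that $x=\Phi+k*\sum_{i\ge j}z_i\theta_i$, where $\Phi$ is continuous and non-decreasing, and $a_j=\Phi(s)$ for a regular point $s$ of $\Phi$. Let $s'=\inf\{\theta_j>0\}$. By (b), all $\theta_i$ with $i\ge j$ vanish before $s'$, so $x=\Phi$ up to time $s'$. By (a), $x\le a_j$ before $s'$ and $x\ge a_j$ after $s'$. Since $\Phi$ starts below $a_j$ and eventually exceeds it, we get $0<s'<\infty$ and $\Phi(s')=a_j$. Thus $s'=s$. If $z_j$ is a jump, then (c) gives $k*\theta_j=\bar k(\cdot-s)$.

Apply this to the single jump $z_0$ at level $G(r)$. We get $x=F$, so $F$ is non-decreasing.

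Next apply Lemma~\ref{L:steps} to $n$ copies of $z$ at level $F(t)$, preceded in the second case by the jump $z_0$ at level $G(r)$. Denote by $\theta_1,\dots,\theta_n$ the functions attached to the copies of $z$, and let $\theta=\sum_i\theta_i(t+\cdot)$. The observation, used for $G$ and then for $F$, shows that $x_t=F(t)$ and
\[
x_{t+u}-x_t=F^t(u)+z\,(k*\theta)(u),\qquad u\ge0 .
\]
If $\theta_n=1$ on $(t,\infty)$, then $\theta=n$ on $(0,\infty)$ by (b), and $F^t+nz\bar k$ is non-decreasing. Otherwise $\theta_n(t+\ve)<1$ for some $\ve>0$. Then $x_{t+\ve}\le F(t)$ by (a), so $x$ is constant on $[t,t+\ve]$.
\end{proof}

\begin{lemma}\label{L:lattice}
Suppose that $\zeta\in\Sigma$ and that $\zeta k$ is not a nonnegative measure. Then there is $\kappa>0$ such that $\zeta k=-\kappa\,dt$ near the origin. Moreover $\Sigma\subset\zeta\{1,-1,-2,\dots\}$, and \eqref{eq:lattice} holds for the present $\lambda$, with non-decreasing right-continuous $\N_0$-valued functions $B$ and $A_z$.
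\end{lemma}

\begin{proof}
Let $F$, $r$ and $t$ be as in Lemma~\ref{L:block}, and set $q=-\zeta\bar k$. There is a least $n\ge1$ for which $F^t-nq$ fails to be non-decreasing, since otherwise $dF^t/n+\zeta k\ge0$ for all $n$. Apply Lemma~\ref{L:block} to this $n$ and the jump $\zeta$. The function $\theta$ equals an integer $j<n$ on some interval $(0,\ve']$, and $j\ge1$ because $t$ is regular. By the minimality of $n$,
\begin{equation}\label{eq:rigid}
F^t-jq\ \text{ is non-decreasing on }\R_+\text{ and vanishes near }0 .
\end{equation}

\textit{Step 1. The function $q$ is linear near $0$.} Take $F=G$. There are $j\ge1$, $\ve_0>0$ and an uncountable set $E$ of regular points such that $G^t=jq$ on $[0,\ve_0]$ for all $t\in E$. If $t,t+h\in E$ and $0<h<\ve_0$, then $q(u+h)=q(u)+q(h)$ for $0\le u\le\ve_0-h$. So $q(ih)=iq(h)$ whenever $ih\le\ve_0$. Such $h$ can be arbitrarily small, and $q$ is continuous. Hence $q(u)=\kappa u$ on $[0,\ve_0]$, with $\kappa>0$.

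\textit{Step 2. Each $F$ is convex on $[r,\infty)$, with right derivative $F'$ in $\kappa\N_0$.} At a regular point $t>r$, \eqref{eq:rigid} shows that $F'(t)=j\kappa$ and that $dF\ge j\kappa\,ds$ on $[t,t+\ve_0]$. So every point of $(t,t+\ve_0)$ is regular, and $F'\ge F'(t)$ there. Since $\ve_0$ does not depend on $t$, every point of $[t,\infty)$ is regular, and $F'$ is non-decreasing there. If $\sup\{s\ge r:F(s)=F(r)\}$ is finite, regular points accumulate at it from the right. The claim follows.

\textit{Step 3. Conclusion.} Step 2 for $F=G$ gives $dG=\kappa B\,dt$, with $B$ as required. All large $r$ are regular points of $G$. For $z\in\Sigma$, Step 2 for $F=G+z\bar k(\cdot-r)$ gives $zk=\kappa(A_z-1)\,dt$, where $A_z$ is an integer-valued right-continuous step function. It also shows that $u\mapsto A_z(u)+B(r+u)$ is non-decreasing for all large $r$. Given $u>0$, choose $r$ such that $B$ is continuous at $r+u$. Then $A_z$ cannot jump down at $u$. So $A_z$ is non-decreasing.

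By Step 1, $A_z(0)=1-z/\zeta$, so $z/\zeta\in\Z$. If $z/\zeta>0$, the whole argument applies with $z$ in place of $\zeta$. It gives $\zeta/z\in\Z$, that is, $z=\zeta$. Hence $A_z(0)\ge0$ in all cases.
\end{proof}

\begin{proposition}\label{P:nec}
Hypothesis {\rm(H)} implies {\rm(P)}, {\rm(N)} or {\rm(D)}.
\end{proposition}

\begin{proof}
We already know that $G_\lambda$ is non-decreasing for every $\lambda\in\Lambda$.

\textit{Bounded variation.} Here $\Sigma\ne\emptyset$ and $k\ne0$. If $\zeta k\ge0$ for all $\zeta\in\Sigma$, then (P) or (N) holds. Otherwise Lemma~\ref{L:lattice} applies. It shows that $\Sigma$ is bounded away from $0$, so that $\nu$ is finite, and it gives (D).

\textit{Unbounded variation.} Fix $\lambda\in\R$, and suppose that $k=K_\lambda$ is neither nonnegative nor nonpositive. Let $t$ be a regular point of $G$. For large $z>0$, neither $G^t+z\bar k$ nor $G^t-z\bar k$ is non-decreasing. Lemma~\ref{L:block}, applied to the ramps $\pm z$ with $n=1$, gives $\ve>0$ and bounded functions $\xi^+\ge0\ge\xi^-$ such that
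\[
k*\xi^+=k*\xi^-=-G^t\quad\text{on }[0,\ve].
\]
On this interval, $\xi^+*G^t=-k*\xi^+*\xi^-=\xi^-*G^t$. The left side is nonnegative and the right side is nonpositive, so both vanish. Since $G^t>0$ on $(0,\ve]$, we get $\xi^+=0$ almost everywhere. As $\xi^+$ is monotone, it vanishes on $(0,\ve)$. Then $G^t=0$ there, a contradiction.

The closed sets $\{\lambda:K_\lambda\ge0\}$ and $\{\lambda:K_\lambda\le0\}$ therefore cover $\R$. They are disjoint, so one of them is $\R$. By symmetry, assume that $K_\lambda\ge0$ for all $\lambda$. Suppose that $\Sigma$ contains a negative point. Lemma~\ref{L:lattice} for $\lambda=0$ and $\lambda=1$ shows that $K$ and $K_1$ both have constant positive densities near the origin. This is impossible, because $K=\alpha\,dt$ near the origin implies $K_1=\alpha e^{-\alpha t}dt$ there. Hence (P) holds.
\end{proof}

\section{Weak uniqueness and the Laplace transform}\label{S:weak}

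The passage between \eqref{eq:sve} and \eqref{eq:tc} is a standard time-change argument, which we include for completeness. Write $\E e^{iuL_1}=e^{\varphi(u)}$. Let $X$ be adapted, continuous and non-decreasing, let $Z$ be adapted and c\`adl\`ag, and let $X_0=Z_0=0$. By \citet[Corollary II.2.48]{JS}, $Z$ is a semimartingale with characteristics \eqref{eq:char} if and only if
\[
N^u=\exp(iuZ-\varphi(u)X)\quad\text{is a local martingale for every }u\in\R .
\]

\begin{proof}[Proof of Theorem~\ref{T:weak}]
Suppose that $\mathbf X$ exists and is global. Set $X=\mathbf X$, $Z=L\circ X$ and $\mathcal F_t=\mathcal G_{X_t}$. Stopped when $X$ reaches $n$, the process $N^u$ is a bounded $(\mathcal F_t)$-martingale by optional sampling. So $(X,Z)$ is a weak solution.

Conversely, let $(X,Z)$ be a weak solution and fix $T$. On an extension of the space carrying an independent copy $L'$ of $L$, set
\[
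\tilde X_t=X_{t\wedge T}+(t-T)^+,\qquad \tilde Z_t=Z_{t\wedge T}+L'_{(t-T)^+}.
\]
The associated processes $\tilde N^u$ are again local martingales.

For rational $s\ge0$, let $\varsigma=\inf\{t>s:\tilde X_t>\tilde X_s\}$. The process $\tilde N^u_{t\wedge\varsigma}/\tilde N^u_s=\exp(iu(\tilde Z_{t\wedge\varsigma}-\tilde Z_s))$, $t\ge s$, is a martingale with modulus one and mean one. So it equals one. By right-continuity, $\tilde Z$ is almost surely constant on every closed interval on which $\tilde X$ is constant.

Let $\tau_y=\inf\{t:\tilde X_t>y\}$ and $\hat L_y=\tilde Z_{\tau_y}$. Then $\hat L$ is c\`adl\`ag, $\hat L_0=0$ and $\tilde Z=\hat L\circ\tilde X$. By optional sampling, $\exp(iu\hat L_y-\varphi(u)y)$ is a martingale for every $u$. So $\hat L$ is a copy of $L$, and $X$ is an $\hat L$-solution on $[0,T]$.

Thus (H) holds, and Proposition~\ref{P:nec} gives (P), (N) or (D). By Theorem~\ref{T:main}(ii), $X$ is the functional $\mathbf X$ of $\hat L$ on $[0,T]$. Since $T$ is arbitrary, $\mathbf X$ is global and $(X,Z)$ has the law of $(\mathbf X,L\circ\mathbf X)$.
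\end{proof}

We turn to Theorem~\ref{T:laplace}. We use the theorem of \citet{Tit} in the following form: \emph{if two locally finite signed measures on $\R_+$ have zero convolution, then one of them is zero.} We also note that, for a solution of \eqref{eq:ric} and any $\lambda$,
\begin{equation}\label{eq:shift}
\psi=K_\lambda*(F+\lambda\psi),\qquad dG_0*F=dG_\lambda*(F+\lambda\psi).
\end{equation}
In particular, part (i) of the theorem is unaffected by centering.

\begin{proof}[Proof of Theorem~\ref{T:laplace}]
\textit{Step 1. An exponential local martingale.} Suppose that $X=\mathbf X$ is global, let $Z=L\circ X$, and let $\psi\ge0$ be a continuous solution of \eqref{eq:ric}. By It\^o's formula,
\[
\mathcal E_t=\exp\Big(-\int_0^t\psi(T-s)\,dZ_s-\int_0^t\Psi(\psi(T-s))\,dX_s\Big),\qquad t\le T,
\]
is a positive local martingale. For every continuous function $g$,
\[
\int_0^T(K*g)(T-s)\,dZ_s=\int_0^Tg(T-s)\,d(X-G_0)_s .
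\]
Indeed, if $g\in C^1$ and $g(0)=0$, both sides equal $(g'*K*Z)(T)$ by integration by parts. The general case follows by bounded pointwise approximation on $(0,T]$ and dominated convergence for stochastic integrals. Taking $g=F$ gives
\begin{equation}\label{eq:ET}
\mathcal E_T=\exp\big(-(dX*f)(T)+(dG_0*F)(T)\big).
\end{equation}

\textit{Step 2. The Riccati--Volterra equation for finite mean.} We center. Then $\Psi$ is convex and $C^1$ on $\R_+$, with $\Psi(0)=\Psi'(0)=0$ and $\Psi'\le\lambda_*$. Let $a=\max_{[0,T]}K*f$ and $\lambda=\Psi'(a)$. Then $K_\lambda\ge0$ by Lemma~\ref{L:res}(iii). On $[0,a]$, the function $u\mapsto\lambda u-\Psi(u)$ is non-decreasing, Lipschitz, and lies between $0$ and $\lambda u$. Since $K_\lambda*(f+\lambda K*f)=K*f$, the map
\[
\psi\mapsto K_\lambda*(f+\lambda\psi-\Psi(\psi))
\]
preserves $\{\psi\in C([0,T]):0\le\psi\le K*f\}$. It is a contraction for an exponentially weighted norm, and its fixed point solves \eqref{eq:ric}. Uniqueness follows from Gronwall's lemma. If $f$ is constant, the map preserves non-decreasing functions, so $\psi$ is non-decreasing.

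\textit{Step 3. Proof of (i).} By \eqref{eq:ET}, it remains to show that $\E\mathcal E_T=1$. We follow the argument of \citet[Lemma 6.1]{AJ21}, with first moments in place of second moments. Let $\tau_n=T\wedge\inf\{t:X_t\ge n\}$. On $[0,\tau_n]$, $\mathcal E^2$ is at most $e^{Cn}$ times the supermartingale obtained by replacing $\psi$ with $2\psi$. So $\mathcal E^{\tau_n}$ is a martingale, and $d\Q_n=\mathcal E_{\tau_n}d\P$ defines a probability measure.

By Girsanov's theorem \citep[Theorem III.3.24]{JS}, under $\Q_n$ and on $[0,\tau_n]$, $Z$ has compensator $-\int\Psi'(\psi(T-s))\,dX_s$. Its second characteristic is $cX$, and its jump compensator is $e^{-\psi(T-s)\zeta}\nu(d\zeta)dX_s\le\nu(d\zeta)dX_s$. Write $Z^*_t=\sup_{s\le t}|Z_s|$. Treating the jumps larger than one separately and using Doob's inequality, we get
\[
\E_{\Q_n}Z^*_{t\wedge\tau_n}\le C(1+\E_{\Q_n}X_{t\wedge\tau_n}),
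\]
with $C$ independent of $n$. Also $X_{t\wedge\tau_n}\le G_0(T)+(K*Z^*_{\cdot\wedge\tau_n})(t)$. Gronwall's lemma bounds $\E_{\Q_n}X_{\tau_n}$ uniformly in $n$. Hence $1\ge\E\mathcal E_T\ge\Q_n(\tau_n=T)\to1$.

\textit{Step 4. Proof of (ii).} Suppose that $\mathbf X$ is global and that $\psi\ge0$ is a continuous solution with $f=0$. Since $\mathcal E$ is a supermartingale, \eqref{eq:ET} gives $(dG_0*F)(T)\le0$. There is $\lambda\in\Lambda$ with $\Psi(u)\le\lambda u$ on $[0,\max_{[0,T]}\psi]$. Indeed, $\lambda_*$ works if it is finite, and otherwise any large $\lambda$ works by convexity. Then \eqref{eq:shift} gives $(dG_0*F)(T)\ge0$. So $dG_0*F\equiv0$. Titchmarsh's theorem yields $F\equiv0$, and hence $\psi\equiv0$.

Conversely, suppose that $\P(\mathbf X_T=\infty)>0$ for some $T$. Let $\Psi_r$ be the exponent of the process $L^{(r)}$ of Section~\ref{S:trunc}. Then $0\le\Psi_r-\Psi\le\nu((r,\infty))$. Let $\psi_{r,\vartheta}$ solve \eqref{eq:ric} for $\Psi_r$ and the constant $f=\vartheta\in(0,1]$. These functions are non-decreasing by Step 2. Fix $\lambda\in\Lambda$. By \eqref{eq:shift} and the convexity of $\Psi$, they satisfy $\psi_{r,\vartheta}\le CK_\lambda*(1+\psi_{r,\vartheta})$. So they are locally bounded, uniformly in $(r,\vartheta)$.

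Apply \eqref{eq:laplace} to $X^{(r)}$. Let $r\to\infty$ and then $\vartheta\to0$, along subsequences given by Helly's theorem. We obtain a non-decreasing $\psi\ge0$ with $\psi=-K*\Psi(\psi)$, which is therefore continuous, and
\[
\P(\mathbf X_T<\infty)=\exp\big((dG_0*\Psi(\psi))(T)\big).
\]
The left side is less than one, so $\psi\not\equiv0$.
\end{proof}

\section{Application: Hyper-rough Volterra Heston models}\label{S:heston}

Let $K(dt)=t^{H-1/2}\,dt/\Gamma(H+1/2)$ with $H\in(-1/2,1/2]$. Its resolvent of the first kind is $t^{-H-1/2}dt/\Gamma(1/2-H)$, or $\delta_0$ if $H=1/2$. The usual input curve $G_0(t)=\int_0^t(x_0+\vartheta\bar K(s))\,ds$, with $x_0,\vartheta\ge0$, equals $K*M$ for
\[
M(t)=x_0\,\frac{t^{1/2-H}}{\Gamma(3/2-H)}+\vartheta t .
\]
By Theorem~\ref{T:kernels} and Lemma~\ref{L:res}(iii), condition (P) holds for every $L$ without negative jumps. This includes stable jumps, which have infinite variance.

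Assume that $L$ has finite mean $\beta$. Let $\sqrt c\,W$ be its Brownian part and $W^\perp$ an independent Brownian motion. For a correlation $p\in[-1,1]$, the log-price of \citet[Section 7]{AJ21} can be realized as
\[
\log S_t=\log S_0-\tfrac12\mathbf X_t+p\,W_{\mathbf X_t}+\sqrt{1-p^2}\,W^\perp_{\mathbf X_t}.
\]
By Theorem~\ref{T:main}, the whole model is determined path by path by these L\'evy processes.

For $\nu=0$ and $H\in(0,1/2)$, $\mathbf X$ is the integral of the rough Heston variance $V$. Thus $V$ is determined by the Brownian motion $W$, which runs on the clock $\mathbf X$. By \citet{Neu} and \citet{Hub}, it is not determined by the Brownian motion $\widetilde W$ with $W_{\mathbf X_t}=\int_0^t\sqrt{V_s}\,d\widetilde W_s$. For $H>1/2$ and $c>0$, Example~\ref{E:non} shows that the model does not exist for any nonzero input curve.

The time-changed form also couples different input curves monotonically.

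\begin{corollary}
Let $K$ have a non-increasing resolvent of the first kind, and let $L$ have no negative jumps and finite mean $\beta$. For non-decreasing $M:\R_+\to\R_+$, let $X^M$ be the solution with $G_0=K*M$. If $M\le M'$, then $X^M\le X^{M'}$ almost surely. For arbitrary $M$ and $M'$,
\[
\E|X^M_t-X^{M'}_t|\le(K_{-\beta}*|M-M'|)(t).
\]
\end{corollary}
\begin{proof}
If $M\le M'$, then $K_\lambda*M\le K_\lambda*M'$ for all $\lambda$. So \eqref{eq:comp} applies to $x=X^M$ and the approximations $Y^n$ built from $M'$. This proves the first claim. It follows that $|X^M-X^{M'}|\le X^{M\vee M'}-X^{M\wedge M'}$ in general. Finally, $\E X^M=K_{-\beta}*M$ by Proposition~\ref{P:finite}.
\end{proof}

\appendix
\section{Kernels with nonnegative resolvents}\label{A:kernels}

\begin{proof}[Proof of Theorem~\ref{T:kernels}]
\textit{Step 1. From $\rho$ to $K_\lambda$.} Assume that $K*\rho=dt$ with $\rho$ as in \eqref{eq:rho}. Fix $T>0$ and $\lambda>-\varrho(T)$. Consider the subordinator with drift $\gamma$, killing rate $\varrho(T)+\lambda$, and L\'evy measure whose tail is $(\varrho-\varrho(T))\mathbf 1_{(0,T)}$ almost everywhere. Its Laplace exponent is
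\[
\Phi(s)=s\Big(\gamma+\int_0^\infty e^{-st}(\varrho(t\wedge T)+\lambda)\,dt\Big),
\]
and its potential measure $U\ge0$ has Laplace transform $1/\Phi$. Hence $U*(\rho+\lambda\,dt)=dt$ on $[0,T]$. Since $\rho+\lambda\,dt=(\delta_0+\lambda K)*\rho$, we also have $K_\lambda*(\rho+\lambda\,dt)=dt$. Convolving the first identity with $K_\lambda$ gives $K_\lambda=U\ge0$ on $[0,T]$. The series in the proof of Lemma~\ref{L:res}(iii) extends this to all smaller $\lambda$.

\textit{Step 2. From $K_\lambda$ to $\rho$.} Assume that $K_\lambda\ge0$ for all $\lambda$, and fix $u$ with $\bar K(u)>0$. For $\lambda>0$, the function $\varrho_\lambda=\lambda(1-\lambda\bar K_\lambda)$ is non-increasing, and
\begin{equation}\label{eq:approx}
K*\varrho_\lambda=\lambda\bar K_\lambda,\qquad 0\le\lambda\bar K_\lambda(T)\le\bar K(T+u)/\bar K(u).
\end{equation}
The upper bound follows from $\lambda K*K_\lambda\le K$.

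Let $p_\lambda=1+\int_0^1\varrho_\lambda^+$. Then $\int_0^T\varrho^+_\lambda\le Tp_\lambda$ for $T\ge1$. Since $(\bar K*\varrho_\lambda)(T+2u)\ge0$, we also have
\[
u\bar K(u)\,\varrho^-_\lambda(T)\le(T+2u)\,\bar K(T+2u)\,p_\lambda .
\]
So the non-increasing functions $\varrho_\lambda/p_\lambda$ are bounded in $L^1_{\rm loc}$ and locally bounded below, uniformly in $\lambda$. By Helly's theorem, along a sequence $\lambda\to\infty$ they converge pointwise on $(0,\infty)$. Along a further subsequence they converge vaguely on $\R_+$ to a measure $\rho'$ of the form \eqref{eq:rho}, and $p_\lambda$ converges in $[1,\infty]$.

If $p_\lambda\to\infty$, then the positive part of $\rho'$ has mass one on $[0,1]$, while $K*\rho'=0$ by \eqref{eq:approx}. This contradicts Titchmarsh's theorem. So $p_\lambda$ has a finite limit, and $\varrho_\lambda\,dt$ converges vaguely to a measure $\rho$ of the form \eqref{eq:rho}. Moreover $\lambda\bar K_\lambda=1-\varrho_\lambda/\lambda\to1$ on $(0,\infty)$. Passing to the limit in \eqref{eq:approx} gives $K*\rho=dt$.

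\textit{Step 3. The input curve.} If $G_0=K*M$ with $M$ nonnegative and non-decreasing, then $G_\lambda=K_\lambda*M$ is non-decreasing. Conversely, suppose that every $G_\lambda$ is non-decreasing. Then $\varrho_\lambda*G_0=\lambda\int_0^\cdot G_\lambda$ is convex and non-decreasing. Along the sequence of Step 2 it converges pointwise to the continuous function $\rho*G_0$, which vanishes at $0$. Hence $\rho*G_0=\int_0^\cdot M$ with $M$ nonnegative and non-decreasing. Convolving with $K$ gives $\int_0^\cdot G_0=\int_0^\cdot K*M$, so $G_0=K*M$.
\end{proof}

\end{document}
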